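\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dist}{\operatorname{dist}}

\title[Failure of equivariant $\Z$-stability]{Failure of Equivariant $\Z$-stability for Continuous Symmetries of Kirchberg Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

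\begin{document}
\begin{abstract}
We show that every non-discrete, second countable, locally compact abelian group has an outer action on $\O_\infty\otimes M_{2^\infty}$ whose crossed product is simple and traceless but not purely infinite. These actions are not equivariantly $\Z$-stable, although their $\O_\infty$-stabilisations are isometrically shift-absorbing. Unless the group is compact or the product of $\R$ with a finite group, there are also non-$\Z$-stable outer actions for which both the algebra and the crossed product are Kirchberg algebras. We use this to produce, for every $k\geq1$, a continuum of $\R^k$-actions with the same $\O_\infty$-stabilisation.
\end{abstract}
\maketitle

\section{Introduction}

The classification of simple nuclear C$^*$-algebras needs a regularity hypothesis, namely absorption of the Jiang--Su algebra $\Z$. R{\o}rdam showed that a simple nuclear C$^*$-algebra can be traceless without being purely infinite (\cite{Ror03}). Toms then found stably finite algebras that the Elliott invariant cannot tell apart from their $\Z$-stabilisations (\cite{Toms}).

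The dynamical form of this hypothesis is equivariant $\D$-stability, where $\D$ is strongly self-absorbing. It has been characterised through central sequences by Szab\'o for locally compact groups (\cite{SzI}) and by Evington, Gir\'on Pacheco and Jones for unitary tensor categories (\cite{EGJ}). For discrete amenable groups acting on classifiable algebras it has turned out to be automatic. This is due to Szab\'o for Kirchberg algebras (\cite{Sz18}) and to OpenAI in the unital stably finite case (\cite{OAI}). Gardella has extended the latter result to amenable actions (\cite{Gar}).

Much less is known for continuous symmetries. Gabe and Szab\'o classified the amenable \emph{isometrically shift-absorbing} actions of locally compact groups on Kirchberg algebras, and left open how to recognise these actions in familiar terms (\cite{GS}). For flows this is Szab\'o's question of when the Rokhlin property is automatic (\cite{Sz21}). Inner automorphisms are an obstruction, and so are ideals and traces in crossed products. In several cases the crossed product is known to decide the matter: for quasi-free flows on Cuntz algebras (\cite{Kis}), and for minimal actions of compact groups with purely infinite simple fixed point algebra (\cite{Muk,Izu}). On the hyperfinite II$_1$ factor, Houdayer and Marrakchi have proved that every outer flow with factorial crossed product has the Rokhlin property (\cite{HM}).

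In this paper we show that R{\o}rdam's phenomenon occurs in the dynamics of a classifiable algebra as soon as the acting abelian group is not discrete. Every non-discrete, second countable, locally compact abelian group $G$ has an action on $\O_\infty\otimes M_{2^\infty}$ that is not equivariantly $\Z$-stable, but whose tensor product with the trivial action on $\O_\infty$ is isometrically shift-absorbing (Theorem \ref{thm:main}). The action is outer, and its crossed products by all closed subgroups are simple and traceless. So none of the obstructions above is present.

One might hope that a purely infinite crossed product restores regularity. We prove that it does not, for every $G$ that is neither discrete, nor compact, nor the product of $\R$ with a finite group (Corollary \ref{cor:groups}). This covers $\R^k$ for $k\geq2$ and $\mathbb{Q}_p$. For every $k\geq1$ we also obtain a continuum of $\R^k$-actions on one Kirchberg algebra that are pairwise not cocycle conjugate, while each of them stabilises to the unique Rokhlin action (Theorem \ref{thm:continuum}).

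The difficulty is that the algebra must be regular and a crossed product must not be. Exotic algebras are detected by Euler classes, an idea of Villadsen (\cite{Vil}). These classes vanish once vector bundles are repeated often enough, and repetition is exactly what tensoring with a UHF algebra does.

We resolve this by making the repetitions occur only at very high frequencies. We first build an exotic algebra $V$ with an action. Its bundles follow R{\o}rdam's scheme from \cite{Ror03}, in which partial point evaluations are compensated by new line bundles, and we assemble them in a Toeplitz--Pimsner algebra in the manner of Kumjian (\cite{Kum}). We then tensor $V$ with a UHF algebra carrying a product action with lacunary frequencies. The result is a Kirchberg algebra. However, an element of the crossed product sees only a bounded window of frequencies, and in a small window no bundle is repeated. Dualising part of the action lets us move the exotic crossed product to an intermediate subgroup.

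One case is not settled here. We do not decide whether an outer flow on a Kirchberg algebra with \emph{purely infinite} simple crossed product is equivariantly $\Z$-stable (Remark \ref{rmk:open}).

\section{Preliminaries}

All groups are second countable, locally compact and abelian, and are written additively. All actions are point-norm continuous. We write $\widehat G$ for the dual of $G$, and $\rho$ for the regular representation on $L^2(G)$. The Plancherel transform is normalised so that $\rho_g$ becomes multiplication by the function $p\mapsto p(g)$ on $\widehat G$. An action is \emph{outer} if every non-zero group element acts by an outer automorphism.

A \emph{Kirchberg algebra} is a separable, nuclear, simple, purely infinite C$^*$-algebra. A simple C$^*$-algebra is \emph{traceless} if it has no non-zero densely finite lower semicontinuous trace. We use the following result of R{\o}rdam.

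\begin{theorem}[{\cite[Corollary 5.1]{Ror04}}]\label{thm:rordam}
A simple, exact, $\Z$-stable C$^*$-algebra is purely infinite if and only if it is traceless.
\end{theorem}

Let $\D$ be strongly self-absorbing. An action $\alpha\colon G\curvearrowright A$ is \emph{equivariantly $\D$-stable} if it is cocycle conjugate to $\alpha\otimes\id_\D$. In that case $A\rtimes L$ is $\D$-stable for every closed subgroup $L$, and hence $\Z$-stable by \cite{Win}.

Let $A$ be separable. A bounded sequence $(x_n)$ in the multiplier algebra $M(A)$ is \emph{central} if $\|[x_n,a]\|\to0$ for all $a\in A$. Such a sequence defines an element of Kirchberg's central sequence algebra $F(A)$. If $F(A)$ contains $M_2$ unitally, then by reindexing it contains $M_{2^\infty}$ unitally. So $A$ is then $M_{2^\infty}$-stable (\cite[Theorem 2.2]{TW}, or \cite[Theorem 4.4]{EGJ} for the trivial category).

Following \cite{GS}, the action $\alpha$ is \emph{isometrically shift-absorbing} if there is an equivariant linear map $s\colon L^2(G)\to F(A)$ with $s(\xi)^*s(\eta)=\langle\xi,\eta\rangle1$. We quote two facts from \cite[Sections 3 and 6]{GS}.
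\begin{enumerate}[label=(\alph*)]
\item An isometrically shift-absorbing action of a non-trivial amenable group is equivariantly $\O_\infty$-stable.
\item An action of $\R^k$ on a Kirchberg algebra is isometrically shift-absorbing if and only if it has the Rokhlin property. Any two such actions on the same algebra are cocycle conjugate.
\end{enumerate}
For flows, the uniqueness in (b) is due to Szab\'o (\cite{Sz21}).

For a column $y=(y_i)_{i=1}^N$ in $M(A)$ we put $\|y\|=\|\sum_iy_i^*y_i\|^{1/2}$. Elements and automorphisms of $A$ act on columns entrywise.

\begin{definition}\label{def:columns}
An action $\alpha\colon G\curvearrowright A$ \emph{has central eigencolumns} if for every $p\in\widehat G$ there are finite columns $y_n$ in $M(A)$ such that
\[
\|y_n^*y_n-1\|\to0,\qquad\|ay_n-y_na\|\to0,\qquad\sup_{g\in K}\|\alpha_g(y_n)-p(g)y_n\|\to0
\]
for all $a\in A$ and all compact $K\subseteq G$. The lengths of the columns $y_n$ need not be bounded.
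\end{definition}

\begin{lemma}\label{lem:columns}
Let $A$ be separable and simple, and let $\alpha\colon G\curvearrowright A$ have central eigencolumns. Then:
\begin{enumerate}[label=\textit{(\roman*)}]
\item $\alpha$ is outer;
\item $A\rtimes L$ is simple for every closed subgroup $L\subseteq G$;
\item $\alpha\otimes\id_{\O_\infty}$ is isometrically shift-absorbing.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(y_n)$ be as in Definition \ref{def:columns} for a character $p$.

(i): Suppose $\alpha_g=\Ad u$, and let $a,b\in A$. Then
\[
y_n^*a\alpha_g(y_n)b=y_n^*(au)y_nu^*b\to ab.
\]
The left side also converges to $p(g)ab$. Hence $p(g)=1$ for all $p$, and $g=0$.

(ii): For $f\in C_c(L,A)$, the element $y_n^*fy_n$ is the function $g\mapsto y_n^*f(g)\alpha_g(y_n)$. It converges uniformly to $g\mapsto p(g)f(g)$. Every character of $L$ extends to $G$, so every ideal $J$ of $A\rtimes L$ is invariant under the dual action. Then $J\rtimes\widehat L$ is an ideal of $A\rtimes L\rtimes\widehat L$, which is simple by Takai duality (\cite{Tak}). So $J$ is trivial.

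(iii): Choose compact sets $K_n\subseteq G$ with interiors increasing to $G$, and finite sets $\mathcal F_n\subseteq A$ increasing to a dense subset. For each $n$ choose disjoint Borel sets $B_1,\dots,B_m\subseteq\widehat G$ of finite positive measure, and points $p_k\in B_k$, such that $|p(g)-p_k(g)|\leq1/n$ for $p\in B_k$ and $g\in K_n$. We can arrange that the projections onto the spans of the functions $1_{B_k}$ converge strongly to $1$ as $n\to\infty$.

For each $k$ choose a column $y^{(k)}$ that satisfies the three conditions of Definition \ref{def:columns} for $p_k$, on $\mathcal F_n$ and $K_n$, to within $1/(nm)$. Identify $\O_\infty$ with $\O_\infty^{\otimes\infty}$, and choose isometries $r_{k,i}$ with mutually orthogonal ranges in the $n$-th factor. Put
\[
S_k=\sum_iy^{(k)}_i\otimes r_{k,i},\qquad s_n(\xi)=\sum_{k=1}^m\frac{\langle1_{B_k},\widehat\xi\rangle}{\|1_{B_k}\|_2}\,S_k.
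\]
We have $S_k^*S_l=0$ for $k\neq l$, and $\|\sum_iz_i\otimes r_{k,i}\|=\|z\|$ for every column $z$. It follows that $(s_n(\xi))_n$ is central and that $s_n(\xi)^*s_n(\eta)\to\langle\xi,\eta\rangle1$. It also follows that $(\alpha_g\otimes\id)(s_n(\xi))-s_n(\rho_g\xi)\to0$ uniformly for $g$ in compact sets. These sequences define the required map.
\end{proof}

\section{A Toeplitz algebra with central eigencolumns}

Throughout this section $\Gamma$ is a fixed group. We start with the base space and its line bundles.

Put $n(j,i)=2^j(2i+1)$ for $j\geq1$ and $i\geq0$. Every positive even integer has this form in exactly one way, and $n(j,i)>\max(i,j)$. So we can define integers $d_m\geq1$ recursively by
\[
d_m=1\ \ (m\text{ odd}),\qquad d_{n(j,0)}=d_1+\dots+d_j,\qquad d_{n(j,i)}=d_i\ \ (i\geq1).
\]
Let
\[
X=\prod_{m\geq1}\R P^{2d_m}.
\]
Let $\zeta_m$ be the complex line bundle on $X$ obtained by complexifying the tautological real line bundle of the $m$-th factor.

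Choose a countable dense subset of $X\times\widehat\Gamma$ that meets $X\times\{0\}$. Let $(c_j,\gamma_j)_{j\geq1}$ be a sequence that lists each of its elements infinitely often. Define $\nu_j\colon X\to X$ by
\[
\nu_j(x)_i=\begin{cases}(c_j)_i,&i\leq j,\\ x_{n(j,i)},&i>j.\end{cases}
\]
For finite words $w$ in the letters $1,2,\dots$, define line bundles $L_w$ and characters $\gamma_w$ by
\[
L_\emptyset=\zeta_1,\quad L_{wj}=\nu_j^*L_w\otimes\zeta_{n(j,0)},\qquad\gamma_\emptyset=0,\quad\gamma_{wj}=\gamma_w+\gamma_j.
\]

The next lemma plays the role of the marriage argument in \cite{Ror03}.

\begin{lemma}\label{lem:euler}
For every finite set $\mathcal W$ of words, each continuous section of $\bigoplus_{w\in\mathcal W}L_w$ has a zero.
\end{lemma}

\begin{proof}
We have $L_w\cong\bigotimes_{m\in S_w}\zeta_m$, where $S_\emptyset=\{1\}$ and
\[
S_{wj}=\{n(j,0)\}\cup\{n(j,i):i\in S_w,\ i>j\}.
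\]
Put $\ell(w)=\max S_w$. Then $\ell(wj)=n(j,0)$ if $\ell(w)\leq j$, and $\ell(wj)=n(j,\ell(w))$ otherwise.

We claim that at most $d_m$ words have $\ell(w)=m$, and argue by induction on $m$. If $m$ is odd, only the empty word can occur. If $m=n(j,0)$, the words in question are the $w'j$ with $\ell(w')\leq j$, and there are at most $d_1+\dots+d_j$ of them. If $m=n(j,i)$ with $i\geq1$, they are among the $w'j$ with $\ell(w')=i$, and there are at most $d_i$ of them. This proves the claim.

Now restrict to a finite subproduct of $X$ containing all the coordinates involved. Let $e_m\in H^2(\R P^{2d_m};\mathbb Z/2)$ be the generator, which is the second Stiefel--Whitney class of $\zeta_m$. By the K\"unneth formula, the monomials $\prod_me_m^{a_m}$ with all $a_m\leq d_m$ are linearly independent, and all other monomials vanish. The top Stiefel--Whitney class of $\bigoplus_{w\in\mathcal W}L_w$ is
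\[
\prod_{w\in\mathcal W}\sum_{m\in S_w}e_m.
\]
Order monomials lexicographically, with larger indices dominant. The leading monomial of this product is $\prod_we_{\ell(w)}$. It has coefficient $1$, and it is non-zero by the claim. So the class is non-zero, and there is no nowhere vanishing section.
\end{proof}

Let $E_j$ be the Hilbert $C(X)$-module of sections of $\zeta_{n(j,0)}$, with left action $f\cdot\xi=(f\circ\nu_j)\xi$. Put $E=\bigoplus_jE_j$. The left action on $E$ is injective, because $\nu_j(X)$ is close to $c_j$ for large $j$. The Fock module is
\[
\F=\bigoplus_{r\geq0}E^{\otimes r}=\bigoplus_wE_w,\qquad E_{j_1\cdots j_r}=E_{j_1}\otimes\dots\otimes E_{j_r},\quad E_\emptyset=C(X).
\]

\begin{definition}\label{def:V}
Let $V\subseteq\mathcal L(\F)$ be the Toeplitz--Pimsner algebra of $E$, generated by $C(X)$ and the creation operators $T_\xi$ for $\xi\in E$. For $g\in\Gamma$, let $W_g$ be the unitary on $\F$ that acts on $E_w$ as the scalar $\gamma_w(g)$. We equip $V$ with the action $\beta_g=\Ad W_g$.
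\end{definition}

So $\beta$ fixes $C(X)$, and $\beta_g(T_\xi)=\gamma_j(g)T_\xi$ for $\xi\in E_j$. The algebra $V$ is unital, separable and nuclear (\cite[Theorem 4.6.25]{BO}). The inclusion $C(X)\subseteq V$ is a $KK$-equivalence (\cite[Theorem 4.4]{Pim}).

Let $q\in M_3(C(X))$ be the projection defining $\zeta_1$. By the recursion for $L_w$, the module $qE_w^3$ is isomorphic to the module of sections of $L_w$.

Choose finitely many sections $\xi_{j,k}\in E_j$ with $\sum_k|\xi_{j,k}|^2=1$, and put $T_{j,k}=T_{\xi_{j,k}}$. As $E_j$ has rank one, $P_j=\sum_kT_{j,k}T_{j,k}^*$ is the projection onto the summands $E_w$ for which $w$ begins with $j$. Thus
\begin{equation}\label{eq:frame}
\sum_kT_{j,k}^*T_{j,k}=1,\qquad P_jP_{j'}=0\quad(j\neq j').
\end{equation}
Define unital completely positive maps $\Phi_j\colon V\to V$ by $\Phi_j(a)=\sum_kT_{j,k}^*aT_{j,k}$.

For $x\in X$, let $\pi_x$ be the representation of $V$ on the fibre $H_x$ of $\F$ at $x$. The vacuum $o_x\in H_x$ is cyclic and $W$-invariant. Let $\psi_x$ be its vector state. The representation $\bigoplus_x\pi_x$ is faithful.

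\begin{lemma}\label{lem:compress}
If $c_j\to x$ along a subsequence, then $\Phi_j(a)\to\psi_x(a)1$ along that subsequence, for all $a\in V$. In particular, $V$ is simple.
\end{lemma}

\begin{proof}
For $f\in C(X)$ we have $\Phi_j(f)=f\circ\nu_j$. This converges uniformly to $f(x)=\psi_x(f)$. Next let $a=T_{\eta_1}\cdots T_{\eta_r}T_{\eta'_s}^*\cdots T_{\eta'_1}^*$, where $r+s\geq1$ and all the vectors lie in $E_1\oplus\dots\oplus E_n$. Then $\psi_x(a)=0$, and $\Phi_j(a)=0$ for $j>n$. These two kinds of elements span a dense subspace, which gives the first statement.

If $a\in V$ is positive and non-zero, then $\psi_x(b^*ab)>0$ for some $x\in X$ and $b\in V$. Hence $\Phi_j(b^*ab)$ is invertible for some $j$.
\end{proof}

The following proof combines nuclearity with averaging over F{\o}lner sets, in the spirit of \cite[Section 3]{GS}.

\begin{proposition}\label{prop:eigen}
The action $\beta\colon\Gamma\curvearrowright V$ has central eigencolumns.
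\end{proposition}

\begin{proof}
Consider the functions $\Gamma\times V\to V$ of the form $(g,a)\mapsto y^*a\beta_g(y)$, where $y$ is a finite column in $V$. Let $\mathcal K$ be their closure under uniform convergence on sets $K\times\mathcal F$, with $K$ compact and $\mathcal F$ finite. It is a convex cone.

It suffices to show that $(g,a)\mapsto p(g)a$ lies in $\mathcal K$ for each $p\in\widehat\Gamma$. Indeed, suppose $y^*a\beta_g(y)$ is close to $p(g)a$ for $a\in\{1,b,b^*,b^*b\}$ and $g\in K\cup\{0\}$. Then $y^*y$ is close to $1$. Expanding the squares shows that $\|by-yb\|$ and $\|\beta_g(y)-p(g)y\|$ are small.

Let $(\pi,W,\mathcal H_0)$ be the direct sum of countably many copies of each $(\pi_x,W,H_x)$. On the Hilbert $V$-module $\mathcal X=\mathcal H_0\otimes V$, let $a\in V$ act as $\pi(a)\otimes1$, and put $\mathcal U_g=W_g\otimes\beta_g$.

\emph{Step 1: for $\eta\in\mathcal X$ and $p\in\widehat\Gamma$, the function $p(g)\langle\eta,a\,\mathcal U_g\eta\rangle$ is in $\mathcal K$.} By additivity and density, we may assume $\eta=\sum_l\pi_x(a_l)o_x\otimes b_l$ for a single $x$. Then
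\[
\langle\eta,a\,\mathcal U_g\eta\rangle=\sum_{l,m}\psi_x\big(a_l^*a\beta_g(a_m)\big)\,b_l^*\beta_g(b_m).
\]
The column with entries $y_k=\sum_la_lT_{j,k}b_l$ satisfies
\[
y^*a\beta_g(y)=\gamma_j(g)\sum_{l,m}b_l^*\,\Phi_j\big(a_l^*a\beta_g(a_m)\big)\,\beta_g(b_m).
\]
Let $(c_j,\gamma_j)\to(x,p)$ along a subsequence and apply Lemma \ref{lem:compress}. The convergence is uniform for $g$ in compact sets, since the $\Phi_j$ are contractions.

\emph{Step 2: for $Z\in L^2(\Gamma)\otimes\mathcal X$ and $p\in\widehat\Gamma$, the function $p(g)\langle Z,a(\rho_g\otimes\mathcal U_g)Z\rangle$ is in $\mathcal K$.} We may assume that $Z$ is a finite sum of tensors $f\otimes\eta$ with $\widehat f\in C_c(\widehat\Gamma)$. Then
\[
\langle Z,a(\rho_g\otimes\mathcal U_g)Z\rangle=\int_{\widehat\Gamma}p'(g)\,\langle\widehat Z(p'),a\,\mathcal U_g\widehat Z(p')\rangle\,dp'.
\]
Now apply Step 1 to Riemann sums.

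\emph{Step 3: the identity map of $V$ is a point-norm limit of maps $b\mapsto\langle\eta,b\eta\rangle$ with $\eta\in\mathcal X$.} By nuclearity it is a limit of compositions $\varphi\circ\psi$ of completely positive maps $\psi\colon V\to M_n$ and $\varphi\colon M_n\to V$. We can write $\varphi(e_{lm})=\sum_rb_{rl}^*b_{rm}$. The map $\psi$ corresponds to a positive functional on $M_n(V)$. Since $\pi$ is faithful, $\psi$ is a pointwise limit of maps $b\mapsto\big(\sum_s\langle\xi_{sl},\pi(b)\xi_{sm}\rangle\big)_{l,m}$. Take $\eta=\bigoplus_{r,s}\sum_l\xi_{sl}\otimes b_{rl}$.

Finally, fix $K$, $\mathcal F$ and $\varepsilon>0$. By amenability, there is a non-negative unit vector $\phi\in C_c(\Gamma)\subseteq L^2(\Gamma)$ with $\langle\phi,\rho_g\phi\rangle>1-\varepsilon$ on $K$. By Step 3, there is $\eta$ with $\|\langle\eta,b\eta\rangle-b\|<\varepsilon$ for all $b$ in the compact set $\{\beta_{-h}(a):h\in\operatorname{supp}\phi,\ a\in\mathcal F\}$. Put $Z(h)=\phi(h)\,\mathcal U_h\eta$. Then
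\[
\langle Z,a(\rho_g\otimes\mathcal U_g)Z\rangle=\int_\Gamma\phi(h)\phi(h-g)\,\beta_h\big(\langle\eta,\beta_{-h}(a)\eta\rangle\big)\,dh.
\]
For $g\in K$ and $a\in\mathcal F$, this is within $\varepsilon(1+\|a\|)$ of $a$. So Step 2 gives the result.
\end{proof}

\section{A R{\o}rdam type result for group actions}\label{sec:main}

Let $G$ be a group and let $H\subseteq G$ be a closed, non-discrete subgroup. We assume that either $H=G$ or $G/H$ is non-compact. Let $H^\perp\subseteq\widehat G$ be the annihilator of $H$, and put
\[
\Gamma=G\times H^\perp,\qquad\Lambda=H\times H^\perp\subseteq\Gamma.
\]
Then $\widehat\Gamma=\widehat G\times G/H$ and $\widehat\Lambda=\widehat H\times G/H$. For $\mu\in\widehat\Gamma$ we write $\bar\mu\in\widehat\Lambda$ for its restriction. Let $(V,\beta)$ be as in Definition \ref{def:V} for this $\Gamma$. The reader interested only in the case $H=G$ can take $\Gamma=\Lambda=G$ and ignore the characters $\tau_n$ below.

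Fix a compact neighbourhood $\Omega$ of $0$ in $\widehat\Lambda$. We choose characters $\kappa_n\in\widehat G\subseteq\widehat\Gamma$. If $H\neq G$, we also choose elements $t_n\in G$, which give characters $\tau_n=t_n+H\in G/H\subseteq\widehat\Gamma$. List these characters as $\mu_1,\mu_2,\dots$ in the order $\kappa_1,\tau_1,\kappa_2,\tau_2,\dots$. We require that
\begin{equation}\label{eq:lacunary}
\bar\mu_n\notin C_n:=\Omega-\Omega+\Big\{\sum_{m<n}\varepsilon_m\bar\mu_m:\varepsilon_m\in\{0,\pm1,\pm2\}\Big\},
\end{equation}
and that
\begin{equation}\label{eq:recurrent}
|\gamma_j(t_n,0)-1|<1/n,\qquad|\kappa_j(t_n)-1|<1/n\qquad(j\leq n).
\end{equation}

Such a choice can be made inductively. Each $C_n$ is compact. The group $\widehat H$ is non-compact and the restriction $\widehat G\to\widehat H$ is onto, so $\kappa_n$ can be found. To find $t_n$, take a sequence $(g_l)$ in $G$ that tends to infinity in $G/H$ and along which the finitely many characters in \eqref{eq:recurrent} converge. Then take $t_n=g_{l'}-g_l$ with $l$ large and $l'$ much larger.

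Fix an infinite set $I\subseteq\N$; it will only matter in Section \ref{sec:app}. Let $\mathcal N$ consist of the $\kappa_n$ with $n\in I$, together with all the $\tau_n$. Put
\[
U=\bigotimes_{\mu\in\mathcal N}M_2,
\]
where $g\in\Gamma$ acts on the factor indexed by $\mu$ by $\Ad\operatorname{diag}(1,\mu(g))$. The matrix unit $e_{21}$ in that factor is denoted $e_\mu$. It is an eigenvector with character $\mu$. We again write $\beta$ for the diagonal action of $\Gamma$ on $V\otimes U$.

\begin{definition}\label{def:action}
Let $A=(V\otimes U)\rtimes_\beta H^\perp$, with canonical unitaries $u_\chi\in M(A)$ for $\chi\in H^\perp$. Define $\alpha=\alpha^I\colon G\curvearrowright A$ by
\[
\alpha_g(a)=\beta_{(g,0)}(a)\quad(a\in V\otimes U),\qquad\alpha_g(u_\chi)=\chi(g)u_\chi.
\]
\end{definition}

Since $H$ fixes every $u_\chi$, we have
\[
A\rtimes_\alpha H=(V\otimes U)\rtimes_\beta\Lambda.
\]
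We now describe a representation of this algebra in which the Euler classes of Lemma \ref{lem:euler} are visible.

Represent $U$ on the infinite tensor product of the spaces $\mathbb C^2$, taken with respect to their first basis vectors. This Hilbert space $\mathcal H$ has an orthonormal basis $(\delta_F)$ indexed by the finite subsets $F\subseteq\mathcal N$. Put $\mu_F=\sum_{\mu\in F}\mu$. On the Hilbert $C(X)$-module
\[
\M=\F\otimes\mathcal H=\bigoplus_{w,F}E_w\otimes\delta_F,
\]
let $W_g$ act on $E_w\otimes\delta_F$ as the scalar $(\gamma_w+\mu_F)(g)$. This gives a covariant representation of $(V\otimes U,\beta)$. It integrates to non-degenerate representations of $A$ and of $A\rtimes H$ on $\M$. We denote all of these by $\pi$. The vector $o=1\otimes\delta_\emptyset$ is $W$-invariant, and $\langle o,o\rangle=1$.

For $\sigma\in\widehat\Lambda$, let $\M(\sigma)$ be the direct sum of those $E_w\otimes\delta_F$ for which $\bar\gamma_w+\bar\mu_F\in\sigma+\Omega$.

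\begin{lemma}\label{lem:witness}
Let $\Sigma\subseteq\widehat\Lambda$ be finite. Suppose that
\[
(\sigma-\bar\mu_F)-(\sigma'-\bar\mu_{F'})\notin\Omega-\Omega
\]
for all distinct pairs $(\sigma,F)$ and $(\sigma',F')$ with $\sigma,\sigma'\in\Sigma$. Then $\langle\eta,\eta\rangle$ is non-invertible for every $\eta\in\bigoplus_{\sigma\in\Sigma}q\M(\sigma)^3$. The hypothesis holds for $\Sigma=\{0\}$.
\end{lemma}

\begin{proof}
The module in question is a direct sum of modules $qE_w^3$, with one summand for each triple $(w,\sigma,F)$ such that $\bar\gamma_w\in\sigma-\bar\mu_F+\Omega$. By hypothesis, each word $w$ occurs at most once. If $\langle\eta,\eta\rangle$ were invertible, it would remain so after truncating $\eta$ to finitely many summands. This would give a nowhere vanishing section, contrary to Lemma \ref{lem:euler}.

For the last statement, apply \eqref{eq:lacunary} to the last character in the symmetric difference of $F$ and $F'$.
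\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $G$ be a second countable, locally compact abelian group. Let $H$ be a closed, non-discrete subgroup such that $H=G$ or $G/H$ is non-compact. Then the algebra $A$ of Definition \ref{def:action} is a Kirchberg algebra, and the action $\alpha\colon G\curvearrowright A$ has the following properties.
\begin{enumerate}[label=\textit{(\roman*)}]
\item The action $\alpha$ is outer, and $\alpha\otimes\id_{\O_\infty}$ is isometrically shift-absorbing.
\item For every closed subgroup $L\subseteq G$, the algebra $A\rtimes L$ is simple and traceless.
\item The algebra $A\rtimes H$ is not purely infinite. The action $\alpha$ is not equivariantly $\D$-stable for any strongly self-absorbing $\D$, and it is not isometrically shift-absorbing.
\item If $H=G$, then $A\cong\O_\infty\otimes M_{2^\infty}$.
\item If $G/H$ is non-compact, then $A\rtimes G$ is a Kirchberg algebra.
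\end{enumerate}
\end{theorem}

\begin{proof}
All the crossed products that occur are separable and nuclear.

(i) and (ii): The columns of Proposition \ref{prop:eigen} are also central eigencolumns for $\beta$ on the simple algebra $V\otimes U$. So $A$ is simple by Lemma \ref{lem:columns}(ii).

For $p\in\widehat G$, take columns $y_n$ in $V$ for the character $(p,0)$ of $\Gamma$. They are asymptotically $H^\perp$-invariant, uniformly on compact sets. Hence they asymptotically commute with $\int k(\chi)u_\chi\,d\chi$ for all $k\in C_c(H^\perp)$, and so with all of $A$. Thus $\alpha$ has central eigencolumns. Lemma \ref{lem:columns} now gives (i) and the simplicity of $A\rtimes L$.

Suppose $\tau$ is a non-zero densely finite lower semicontinuous trace on $A\rtimes L$. Since $V\otimes U$ is unital, $A\rtimes L$ contains the products of integrated unitaries of $H^\perp$ and of $L$. Choose a non-zero positive element $b$ in the Pedersen ideal of the C$^*$-algebra they generate. By simplicity, $0<\tau(b)<\infty$. If $\gamma_j=0$, then each $T_{j,k}$ is $\Gamma$-invariant and therefore commutes with $b$. So by \eqref{eq:frame},
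\[
\tau(b^{1/2}P_jb^{1/2})=\sum_k\tau(T_{j,k}^*bT_{j,k})=\tau(b).
\]
Using two such indices $j$ gives $2\tau(b)\leq\tau(b)$, which is absurd. This proves (ii).

The group $H^\perp$ acts trivially on the factors of $U$ indexed by the $\kappa_n$. So $A$ has $M_{2^\infty}$ as a tensor factor. By (ii) with $L=0$ and Theorem \ref{thm:rordam}, $A$ is a Kirchberg algebra.

(iii): Choose $f\in C_0(\widehat\Lambda)_+$ supported in $\Omega$ with $f(0)=1$. Regard $f$ as an element of $C^*(\Lambda)\subseteq A\rtimes H$. Then $\pi(f)$ acts on $E_w\otimes\delta_F$ as the scalar $f(\bar\gamma_w+\bar\mu_F)$. The projection $q$ commutes with $f$, so $b=qf$ is a positive element of $M_3(A\rtimes H)$. It is non-zero, because $\pi(b)$ acts as $q$ on $(E_\emptyset\otimes\delta_\emptyset)^3$.

Suppose $A\rtimes H$ is purely infinite. As it is simple, there is a column $r\in M_{3,1}(A\rtimes H)$ with $\|r^*br-f\|<1/2$. The vector $\eta=\pi(b^{1/2}r)o$ lies in $q\M(0)^3$. Since $\pi(f)o=o$, we have $\|\langle\eta,\eta\rangle-1\|<1/2$. This contradicts Lemma \ref{lem:witness}.

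By (ii) and Theorem \ref{thm:rordam}, $A\rtimes H$ is therefore not $\Z$-stable. So $\alpha$ is not equivariantly $\D$-stable for any $\D$. By fact (a) it is not isometrically shift-absorbing.

(iv): Here $A=V\otimes M_{2^\infty}$, which is unitally $KK$-equivalent to $C(X)\otimes M_{2^\infty}$. An even-dimensional real projective space has the cohomology of a point with coefficients in $\mathbb Z[1/2]$. Hence $A$ satisfies the UCT, and
\[
(K_0(A),[1],K_1(A))\cong(\mathbb Z[1/2],1,0).
\]
The Kirchberg--Phillips theorem (\cite{Phi}) gives the isomorphism.

(v): Let $v_g\in M(A\rtimes G)$ be the canonical unitaries, and put $z_n=e_{\tau_n}v_{t_n}$. The element $e_{\tau_n}$ is $G$-invariant. So $z_n$ commutes with every $v_g$, and
\[
z_n^2=0,\qquad z_n^*z_n+z_nz_n^*=1.
\]
For $\chi\in H^\perp$ we have
\[
u_\chi e_{\tau_n}u_\chi^*=\chi(t_n)e_{\tau_n},\qquad u_\chi v_{t_n}u_\chi^*=\overline{\chi(t_n)}\,v_{t_n}.
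\]
So $z_n$ also commutes with every $u_\chi$. By \eqref{eq:recurrent}, $\beta_{(t_n,0)}(a)\to a$ for all $a\in V\otimes U$. Therefore
\[
z_na-az_n=\big(e_{\tau_n}\beta_{(t_n,0)}(a)-ae_{\tau_n}\big)v_{t_n}\to0.
\]
Thus $(z_n)$ is a central sequence for $A\rtimes G$, and it generates a unital copy of $M_2$ in $F(A\rtimes G)$. So $A\rtimes G$ is $M_{2^\infty}$-stable. It is purely infinite by (ii) and Theorem \ref{thm:rordam}.
\end{proof}

\section{Application to the classification of actions}\label{sec:app}

We first determine the groups to which Theorem \ref{thm:main}(v) applies.

\begin{corollary}\label{cor:groups}
Let $G$ be a second countable, locally compact abelian group that is neither discrete, nor compact, nor the product of $\R$ with a finite group. Then $G$ has an outer action $\alpha$ on a Kirchberg algebra $A$ such that $A\rtimes G$ is a Kirchberg algebra and all crossed products by closed subgroups are simple, but $\alpha$ is not equivariantly $\Z$-stable.
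\end{corollary}

\begin{proof}
By the structure theorem, $G\cong\R^n\times G_0$, where $G_0$ has a compact open subgroup $K$. We need a closed, non-discrete subgroup $H$ with $G/H$ non-compact. If $n\geq2$, or if $n=1$ and $G_0$ is non-compact, take $H=\R$. If $n=1$ and $G_0$ is compact, then $G_0$ is infinite, and we take $H=G_0$. If $n=0$, take $H=K$. Now apply Theorem \ref{thm:main}.
\end{proof}

An action of a compact group is \emph{minimal} if it is faithful and $(A^G)'\cap A=\mathbb C$. Izumi proved that a minimal action is isometrically shift-absorbing when $A^G$ is a Kirchberg algebra (\cite{Izu}; see \cite{Muk} for abelian groups). The next corollary shows that pure infiniteness cannot be moved from $A^G$ to $A$, even if $A^G$ is simple and traceless.

\begin{corollary}\label{cor:compact}
Every infinite compact metrisable abelian group $G$ has a minimal action on $A=\O_\infty\otimes M_{2^\infty}$ such that $A^G$ is simple, nuclear and traceless, but not purely infinite.
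\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} with $H=G$. The algebra $A^G$ is a corner of the simple algebra $A\rtimes G$, so it has the stated properties. The action is outer, hence faithful.

Let $a\in V\otimes U$ commute with $A^G$. If $\gamma_j=0$, then $T_{j,k}\in A^G$, and so $a=(\Phi_j\otimes\id_U)(a)$. There are infinitely many such $j$, so Lemma \ref{lem:compress} gives $a=1\otimes b$ for some $b\in U$.

Let $c\in U$ be an eigenvector with character $p$. As $\widehat G$ is discrete, $\gamma_j=-p$ for some $j$. Then $T_{j,k}\otimes c\in A^G$ for all $k$, and hence $[b,c]=0$. The eigenvectors span a dense subspace of $U$, so $b$ is a scalar.
\end{proof}

Finally, we show that for $\R^k$ the uniqueness in fact (b) fails on a large scale once equivariant $\Z$-stability is dropped.

\begin{theorem}\label{thm:continuum}
For every $k\geq1$ there are a Kirchberg algebra $A$ and a continuum of outer actions $\alpha^I\colon\R^k\curvearrowright A$ with the following properties.
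\begin{enumerate}[label=\textit{(\roman*)}]
\item The actions $\alpha^I$ are pairwise not cocycle conjugate. None of them is equivariantly $\Z$-stable or has the Rokhlin property.
\item The actions $\alpha^I\otimes\id_{\O_\infty}$ all have the Rokhlin property, and they are mutually cocycle conjugate.
\item All crossed products by closed subgroups are simple and traceless.
\item If $k=1$, then $A=\O_\infty\otimes M_{2^\infty}$ and no $\alpha^I$ has a KMS state. If $k\geq2$, then every $A\rtimes_{\alpha^I}\R^k$ is a Kirchberg algebra.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the construction of Section \ref{sec:main} with $G=\R^k$ and $H=\R\times0$. Here $\widehat\Lambda$ is a vector space, so in \eqref{eq:lacunary} we may also require $2\bar\mu_n\notin C_n$. Write $A_I$ for the algebra belonging to the infinite set $I\subseteq\N$. It depends on $I$ only through a tensor factor isomorphic to $M_{2^\infty}$, so all the $A_I$ are isomorphic.

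A KMS state restricts to a tracial state on the fixed point algebra. For $k=1$ there is no such state, by \eqref{eq:frame} applied to two indices with $\gamma_j=0$. Everything else, except for the first sentence of (i), follows from Theorem \ref{thm:main} and fact (b).

There is a continuum of infinite subsets of $\N$ with pairwise infinite symmetric differences. So it remains to show that $\alpha^J$ is not cocycle conjugate to $\alpha^I$ when $J\setminus I$ is infinite. Suppose that $\theta\colon A_J\to A_I$ is an isomorphism and that $(w_g)$ is a strictly continuous cocycle in $M(A_I)$ with
\[
\theta\circ\alpha^J_g\circ\theta^{-1}=\Ad w_g\circ\alpha^I_g.
\]
For $n\in J\setminus I$ put $z_n=\theta(e_{\kappa_n})\in M(A_I)$. All limits below are taken along $J\setminus I$. The sequence $(z_n)$ is central, and
\[
z_n^*z_n+z_nz_n^*=1,\qquad\alpha^I_g(z_n)=\kappa_n(g)\,w_g^*z_nw_g.
\]

We work in the module $\M$ for $A_I$. There is $a_0\in A_I$ with $\pi(a_0)o=o$: take $a_0=\int l(\chi)u_\chi\,d\chi$ with $\int l=1$. For $m\in M(A_I)$ we have
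\[
[z_n,m]a_0=[z_n,ma_0]-m[z_n,a_0].
\]
Hence $\pi([z_n,m])o\to0$, uniformly for $m$ in any bounded, strictly compact set. Apply this to $m=w_h$ for $h\in H$, and to $m=u_\chi$ for $\chi\in H^\perp$. It gives
\[
\|W_g\pi(z_n)o-\bar\kappa_n(g)\pi(z_n)o\|\to0,
\]
uniformly for $g$ in compact subsets of $\Lambda$.

Choose $\phi\in L^1(\Lambda)$ such that the function $\sigma\mapsto\int\phi(g)\sigma(g)\,dg$ is supported in $\Omega$ and equals $1$ at $0$. The vector
\[
\int_\Lambda\phi(g)\,\bar\kappa_n(-g)\,W_g\pi(z_n)o\,dg
\]
lies in $\M(\bar\kappa_n)$, and its distance from $\pi(z_n)o$ tends to $0$. The same argument applies to $z_n^*$. So
\begin{equation}\label{eq:localised}
\dist\big(\pi(z_n)o,\M(\bar\kappa_n)\big)\to0,\qquad\dist\big(\pi(z_n^*)o,\M(-\bar\kappa_n)\big)\to0.
\end{equation}

The bundle $\zeta_1\oplus\zeta_1$ has real rank $4$ and comes from $\R P^2$, so it has a nowhere vanishing section. Thus there are $\xi_1,\xi_2\in qC(X)^3$ with $|\xi_1|^2+|\xi_2|^2=1$. Consider
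\[
\eta_n=\big(\pi(\xi_1)o,\ \pi(\xi_2z_n)o,\ \pi(\xi_2z_n^*)o\big).
\]
By centrality,
\[
\langle\eta_n,\eta_n\rangle=\big\langle o,\pi\big(|\xi_1|^2+z_n^*|\xi_2|^2z_n+z_n|\xi_2|^2z_n^*\big)o\big\rangle\to1.
\]
Put $\Sigma_n=\{0,\bar\kappa_n,-\bar\kappa_n\}$. The algebra $C(X)$ preserves each summand $E_w\otimes\delta_F$. So by \eqref{eq:localised}, the distance from $\eta_n$ to $\bigoplus_{\sigma\in\Sigma_n}q\M(\sigma)^3$ tends to $0$. For large $n$, this module therefore contains a vector with invertible inner product.

However, $\Sigma_n$ satisfies the hypothesis of Lemma \ref{lem:witness}. Indeed, $n\notin I$, so $\kappa_n$ does not occur in any $\mu_F$. Each difference in that hypothesis is thus a combination of the $\bar\mu_m$ with coefficients in $\{0,\pm1,\pm2\}$, not all zero. If $m$ is the last index with a non-zero coefficient, then the difference lies outside $\Omega-\Omega$, because $\bar\mu_m,2\bar\mu_m\notin C_m$. This contradiction completes the proof.
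\end{proof}

\begin{remark}\label{rmk:open}
The group $\R$ has no closed subgroup that is both non-discrete and non-cocompact, so Theorem \ref{thm:main}(v) says nothing about flows. The flows in Theorem \ref{thm:continuum} have simple traceless crossed products, but these are not purely infinite. We have neither proved nor disproved that an outer flow on a Kirchberg algebra with purely infinite simple crossed product is equivariantly $\Z$-stable. By Corollary \ref{cor:groups}, among the abelian groups that are neither discrete nor compact, a statement of this kind can hold only for products of $\R$ with a finite group.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BO}
N.~P. Brown and N.~Ozawa.
\newblock {\em C$^*$-algebras and finite-dimensional approximations}, volume~88 of {\em Graduate Studies in Mathematics}.
\newblock American Mathematical Society, Providence, RI, 2008.

\bibitem{EGJ}
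S.~Evington, S.~Gir\'on~Pacheco, and C.~Jones.
\newblock Equivariant $\mathcal D$-stability for actions of tensor categories.
\newblock {\em arXiv:2401.14238}, 2024.

\bibitem{GS}
J.~Gabe and G.~Szab\'o.
\newblock The dynamical Kirchberg--Phillips theorem.
\newblock {\em Acta Math.}, 232(1):1--77, 2024.

\bibitem{Gar}
E.~Gardella.
\newblock Equivariant $\mathcal Z$-stability for amenable actions.
\newblock {\em arXiv:2611.00995}, 2026.

\bibitem{HM}
C.~Houdayer and A.~Marrakchi.
\newblock The classification of flows on II$_1$ factors and Connes' bicentralizer problem.
\newblock {\em arXiv:2609.11462}, 2026.

\bibitem{Izu}
M.~Izumi.
\newblock Minimal compact group actions on C$^*$-algebras with simple fixed point algebras.
\newblock {\em arXiv:2405.03231}, 2024.

\bibitem{Kis}
A.~Kishimoto.
\newblock Rohlin flows on the Cuntz algebra $\mathcal O_2$.
\newblock {\em Internat. J. Math.}, 13(10):1065--1094, 2002.

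\bibitem{Kum}
A.~Kumjian.
\newblock On certain Cuntz--Pimsner algebras.
\newblock {\em Pacific J. Math.}, 217(2):275--289, 2004.

\bibitem{Muk}
M.~Mukohara.
\newblock Inclusions of simple C$^*$-algebras arising from compact group actions.
\newblock {\em arXiv:2401.13989}, 2024.

\bibitem{OAI}
OpenAI.
\newblock Equivariant Jiang--Su stability for amenable actions in the unital stably finite case.
\newblock Preprint, github.com/openai/math, 2026.

\bibitem{Phi}
N.~C. Phillips.
\newblock A classification theorem for nuclear purely infinite simple C$^*$-algebras.
\newblock {\em Doc. Math.}, 5:49--114, 2000.

\bibitem{Pim}
M.~V. Pimsner.
\newblock A class of C$^*$-algebras generalizing both Cuntz--Krieger algebras and crossed products by $\mathbb Z$.
\newblock In {\em Free probability theory}, volume~12 of {\em Fields Inst. Commun.}, pages 189--212. Amer. Math. Soc., 1997.

\bibitem{Ror03}
M.~R{\o}rdam.
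\newblock A simple C$^*$-algebra with a finite and an infinite projection.
\newblock {\em Acta Math.}, 191(1):109--142, 2003.

\bibitem{Ror04}
M.~R{\o}rdam.
\newblock The stable and the real rank of $\mathcal Z$-absorbing C$^*$-algebras.
\newblock {\em Internat. J. Math.}, 15(10):1065--1084, 2004.

\bibitem{Sz18}
G.~Szab\'o.
\newblock Equivariant Kirchberg--Phillips-type absorption for amenable group actions.
\newblock {\em Comm. Math. Phys.}, 361(3):1115--1154, 2018.

\bibitem{SzI}
G.~Szab\'o.
\newblock Strongly self-absorbing C$^*$-dynamical systems.
\newblock {\em Trans. Amer. Math. Soc.}, 370(1):99--130, 2018.

\bibitem{Sz21}
G.~Szab\'o.
\newblock The classification of Rokhlin flows on C$^*$-algebras.
\newblock {\em Comm. Math. Phys.}, 382(3):2015--2070, 2021.

\bibitem{Tak}
H.~Takai.
\newblock On a duality for crossed products of C$^*$-algebras.
\newblock {\em J. Funct. Anal.}, 19:25--39, 1975.

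\bibitem{Toms}
A.~S. Toms.
\newblock On the classification problem for nuclear C$^*$-algebras.
\newblock {\em Ann. of Math. (2)}, 167(3):1029--1044, 2008.

\bibitem{TW}
A.~S. Toms and W.~Winter.
\newblock Strongly self-absorbing C$^*$-algebras.
\newblock {\em Trans. Amer. Math. Soc.}, 359(8):3999--4029, 2007.

\bibitem{Vil}
J.~Villadsen.
\newblock On the stable rank of simple C$^*$-algebras.
\newblock {\em J. Amer. Math. Soc.}, 12(4):1091--1102, 1999.

\bibitem{Win}
W.~Winter.
\newblock Strongly self-absorbing C$^*$-algebras are $\mathcal Z$-stable.
\newblock {\em J. Noncommut. Geom.}, 5(2):253--264, 2011.

\end{thebibliography}

\end{document}
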